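\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Vb}{V^{\mathrm b}}
\newcommand{\LL}{\mathscr L}
\newcommand{\GG}{\mathscr G}
\newcommand{\HH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf The optimal upper bound for the Nevanlinna matrix\\[2mm]
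of an indeterminate moment sequence}\\[6mm]
{\small\textbf{Abstract:}
An indeterminate Hamburger moment problem is encoded by two sequences, its lengths and its angles.
Pruckner, Reiffenstein and Woracek bounded the growth of the Nevanlinna matrix in terms of majorants for
the lengths, the angle increments, and two tail sums. We determine the best possible bound, up to absolute
constants, for arbitrary majorants. For powers, and for regularly varying majorants outside two boundary
cases, we evaluate it in closed form. It can be smaller than the earlier bound even on the scale of order.

The proof rests on a formula which gives the logarithm of the maximum modulus of any Nevanlinna matrix, up
to absolute constants, as a supremum over partitions. We also settle a conjecture of Reiffenstein on the
rates of growth that occur for regularly varying lengths and angle increments.}
\end{flushleft}

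\section{Introduction}

A real sequence $(s_n)_{n=0}^\infty$ is an \emph{indeterminate moment sequence} if more than one positive
measure on $\mathbb R$ has the power moments $s_n$. The Cauchy transforms of all these measures are then
described by one fractional linear transformation. Its coefficient matrix $W(z)$ is entire and is called the
\emph{Nevanlinna matrix}, see \cite{Ak}. The growth of $W$ governs the density of the eigenvalues of the
self-adjoint extensions of the associated Jacobi operator. By a theorem of M.~Riesz,
$\log\|W(z)\|=\mathrm o(|z|)$. To say more, it is convenient to regard $W$ as the monodromy matrix of a
canonical system, which is specified by \emph{lengths} $l_j$ and \emph{angles} $\phi_j$.

We recall what is known. Liv\v sic \cite{Li} estimated the order of $W$ from below. Berezanskii \cite{Be},
and later Berg and Szwarc \cite{BS}, computed it for regular Jacobi parameters with small diagonal. Romanov
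\cite{Ro} introduced a method for upper estimates, which was applied to moment problems in \cite{PRoW} and
refined in \cite{PW}. Our starting point is the main theorem of Pruckner, Reiffenstein and Woracek
\cite[Theorem~2.2]{PRW}. It bounds $\log\|W(z)\|$, given nonincreasing majorants for
\begin{equation}\label{four}
 l_j,\qquad |\sin(\phi_{j+1}-\phi_j)|,\qquad \sum_{j>N}l_j,\qquad \sum_{j>N}l_j\sin^2(\phi_j-\psi).
\end{equation}
That bound is attained for regularly varying data of order less than $\frac12$ \cite[Theorem~5.3]{PRW}.
Reiffenstein \cite{R1} showed that it is also attained for regularly varying data with monotone angles and
order larger than $\frac12$. Estimates for irregular lengths and angles are given in \cite{R2}.

For general canonical systems, Langer, Reiffenstein and Woracek \cite{LRW} determined the logarithm of one
entry of $W$ on the imaginary axis up to universal constants. Their formula is the integral of a kernel that
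involves inverse functions of $\det\int_s^tH$, where $H$ is the Hamiltonian. They also gave a more
tractable estimate, which counts the intervals of a partition and can be off by a factor $\log|z|$.

The main result of the present paper, Theorem~\ref{main}, gives the \emph{optimal} bound that follows from
majorants for \eqref{four}. It needs no regularity of the majorants, and its constants are absolute. For
power majorants the answer is listed, for all exponents, in Corollary~\ref{powers}. Regularly varying
majorants are treated in Theorem~\ref{rv}. In two boundary cases we obtain no closed expression, and there
the optimal bound remains in variational form. We do not determine optimal constants.

The tool behind these results is Theorem~\ref{formula}, a two-sided estimate for each individual
Hamiltonian. The use of $\det\int_s^tH$ and of partitions adapted to it comes from \cite{LRW}, and the upper
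half of the proof is an instance of the method of \cite{Ro,PW}. What is new is that weighting the intervals,
instead of counting them, removes the logarithmic loss. The resulting formula describes the maximum modulus
and has a short direct proof. As a further application we characterise, in Theorem~\ref{prescribed}, the
regularly varying rates of growth that occur in the setting of \cite[Remark~1.3]{R1}. The conjecture made
there is true for rates of index less than $1$, and needs one additional condition at index $1$.

\subsection*{Hamiltonians and their monodromy matrices}

By a \emph{Hamiltonian} we mean a measurable function $H\colon(0,L)\to\mathbb R^{2\times2}$, where
$L<\infty$, with $H\ge0$ and $\tr H=1$. Let $J=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$.
The \emph{monodromy matrix} $W_H(z)$ is defined by requiring $y(L)=W_H(z)^Ty(0)$ for all solutions of
$y'=zJHy$. Using the spectral norm, we put
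\[
 M_H(R):=\max_{|z|=R}\|W_H(z)\|.
\]

\begin{definition}
Let $l_j>0$ and $\phi_j\in\mathbb R$ for $j\in\mathbb N=\{1,2,\dots\}$, with $L:=\sum l_j<\infty$. Write
$x_j:=l_1+\dots+l_j$, $x_0:=0$, and $\xi_\phi:=(\cos\phi,\sin\phi)^T$. The \emph{Hamburger Hamiltonian} with
these lengths and angles equals $\xi_{\phi_j}\xi_{\phi_j}^T$ on $(x_{j-1},x_j)$. We call it \emph{proper}
if $\sin(\phi_{j+1}-\phi_j)\ne0$ for all $j$.
\end{definition}

\noindent
Adding a constant to all angles does not change $M_H$, so we take $\psi=0$ in \eqref{four}. Up to such a
rotation, proper Hamburger Hamiltonians correspond to indeterminate moment sequences, and $W_H$ is the
Nevanlinna matrix up to the order and signs of its entries \cite{Kac}.

\subsection*{Notation}

We write $f\lesssim g$ if $f\le Cg$ with a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. A
\emph{block} is a finite nonempty set of consecutive positive integers. For blocks, $I<I'$ means
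$\max I<\min I'$. For a sequence $d$ we put $d[I]:=\sum_{j\in I}d(j)$. We use without comment that
$\log(1+x)$ is subadditive, and that for $x\ge0$ and $0<t\le1$
\begin{align*}
 &\log(1+tx)\ge t\log(1+x), && \log(1+tx)\ge\log(1+x)+\log t,\\
 &\log(1+x)\le2\log(1+\sqrt x), && \log(1+x)\le\sqrt x.
\end{align*}
The facts on regular variation that we need are collected in the appendix.

\section{A two-sided estimate for the monodromy matrix}

\begin{definition}
For a Hamiltonian $H$ and an interval $\Delta\subseteq(0,L)$ let $\Omega(\Delta):=\int_\Delta H$ and
$\omega(\Delta):=\sqrt{\det\Omega(\Delta)}$. Set
\[
 V_H(R):=\sup\sum_i\log\bigl(1+R\,\omega(\Delta_i)\bigr),
\]
the supremum being taken over all finite families of disjoint intervals. If $H$ is a Hamburger Hamiltonian,
we identify a block $I$ with the interval $(x_{\min I-1},x_{\max I})$, so that
\begin{equation}\label{omega}
 \omega(I)^2=\sum_{j,k\in I,\ j<k}l_jl_k\sin^2(\phi_j-\phi_k).
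\end{equation}
The same supremum, taken over families of disjoint blocks, is denoted by $\Vb_H(R)$. By means of
\eqref{omega} we define $\Vb$ also when some lengths are zero.
\end{definition}

\begin{theorem}\label{formula}
For every Hamiltonian $H$ and every $R>0$,
\[
 V_H(R)\le\log\|W_H(iR)\|\le\log M_H(R)\le5V_H(R)+2\log(1+RL)+4 .
\]
If $H$ is a Hamburger Hamiltonian, then $\Vb_H\le V_H\le2\Vb_H$.
\end{theorem}

\noindent
If infinitely many blocks $\{j,j+1\}$ have $\omega>0$, then $\Vb_H(R)/\log R\to\infty$. Hence
$\log M_H(R)\asymp\Vb_H(R)$ for large $R$, with absolute constants, for every indeterminate moment sequence.

\begin{proof}
For real positive semidefinite $2\times2$ matrices $A,B$, with adjugate $A^\#=JAJ^T$,
\[
 \det(A+B)=\det A+\det B+\tr(A^\#B),\qquad \tr(AB)\ge2\sqrt{\det A\det B}.
\]
In particular, $\omega$ is monotone and superadditive.

\step{The lower estimate.}
Let $y=u+iv$, with real $u,v$, solve $y'=iRJHy$ with $y(0)=(1,i)^T$. Then $u'=-RJHv$ and $v'=RJHu$. Put
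$P:=uu^T+vv^T$ and $q:=v^TJu$. We have $\det P=q^2$ and $vu^T-uv^T=qJ$, and therefore
\[
 q'=R\tr(HP),\qquad P'=2Rq\,H^\#,\qquad q(0)=1 .
\]
Thus $q$ is nondecreasing, and $P(x)\ge P(s)+2Rq(s)\,\Omega(s,x)^\#$ for $x\ge s$. The derivative of
$x\mapsto\det\Omega(s,x)$ is $\tr(H(x)\Omega(s,x)^\#)$. For $\Delta=(s,t)$ it follows that
\begin{align*}
 q(t)&\ge q(s)+R\tr\bigl(\Omega(\Delta)P(s)\bigr)+2R^2q(s)\,\omega(\Delta)^2\\
 &\ge q(s)\bigl(1+R\,\omega(\Delta)\bigr)^2 .
\end{align*}
Multiply these inequalities over a family of disjoint intervals, and use
$2q(L)\le|y(L)|^2\le2\|W_H(iR)\|^2$.

\step{The upper estimate.}
Let $|z|=R$ and $y'=zJHy$. Suppose that $G>0$, $\det G=1$ and $R\,\Omega(s,t)\le G$. The function
$w:=G^{1/2}y$ satisfies $w'=zJG^{-1/2}HG^{-1/2}w$. By Gr\"onwall's lemma,
\begin{equation}\label{gronwall}
 |G^{1/2}y(t)|\le e^{R\tr(G^{-1}\Omega(s,t))}|G^{1/2}y(s)|\le e^2|G^{1/2}y(s)|.
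\end{equation}
Choose $0=t_0<\dots<t_n\le L$ such that the intervals $\Delta_i:=[t_{i-1},t_i)$ have
$R\,\omega(\Delta_i)=1$, while $R\,\omega(t_n,L)<1$. On $\Delta_i$ we apply \eqref{gronwall} with
$G_i:=R\,\Omega(\Delta_i)$. On $(t_n,L)$ we apply it with $R\,\Omega(t_n,L)+\varepsilon\,\mathrm{Id}$, where
$\varepsilon\in(0,1]$ makes the determinant equal to $1$. All these matrices and their inverses have norm at
most $1+RL$. For $1\le i<n$ put $Z_i:=R\,\omega(\Delta_i\cup\Delta_{i+1})\ge2$. Then
\[
 \|G_{i+1}^{1/2}G_i^{-1/2}\|^2\le\tr(G_i^{-1}G_{i+1})\le\det(G_i+G_{i+1})=Z_i^2 .
\]
Together,
\[
 \log M_H(R)\le2\log(1+RL)+4+\sum_{i=1}^{n-1}(2+\log Z_i).
\]
For $Z\ge2$ we have $2+\log Z\le\frac52\log(1+Z)$. Summing separately over even and odd $i$ bounds the
last sum by $5V_H(R)$.

\step{Blocks.}
Take disjoint intervals with $\omega>0$, listed from left to right. By continuity we may assume that they
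stay away from $L$. Each has some $x_j$ in its interior. Hence, if each is replaced by the smallest block
covering it, the blocks in even position are disjoint, and so are those in odd position.
\end{proof}

\section{The optimal upper bound}

Let $d_l,d_\phi\colon\mathbb N\to(0,\infty)$ be arbitrary, and let
$c_l,c_\phi\colon\mathbb N\cup\{0\}\to(0,\infty)$ be nonincreasing. We denote by $\HH$ the class of all
Hamburger Hamiltonians with
\begin{align}
 &l_j\le d_l(j), && |\sin(\phi_{j+1}-\phi_j)|\le d_\phi(j) && (j\ge1),\label{point}\\
 &\sum_{j>N}l_j\le c_l(N), && \sum_{j>N}l_j\sin^2\phi_j\le c_\phi(N) && (N\ge0).\label{tail}
\end{align}
The hypotheses of \cite[Theorem~2.2]{PRW} are a special case. They do not involve $N=0$, but one may put
$c_l(0)=c_\phi(0):=d_l(1)+c_l(1)$ without changing the class.

\begin{definition}
A \emph{scheme} is a finite list of \emph{members} $(I_i,\Lambda_i,\theta_i)$, $i=1,\dots,n$, where
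$I_1<\dots<I_n$ are blocks, such that for all $i$
\begin{align*}
 &0<\Lambda_i\le d_l[I_i], && 0<\theta_i\le\min\{1,d_\phi[I_i]\},\\
 &\sum_{k\ge i}\Lambda_k\le c_l(\min I_i-1), && \sum_{k\ge i}\Lambda_k\theta_k^2\le c_\phi(\min I_i-1).
\end{align*}
Its \emph{value} at $R$ is $\sum_i\log(1+R\Lambda_i\theta_i)$. Let $E(R)$ be the supremum of the values of
all schemes, and put $\LL(R):=\log(2+Rc_l(0))$.
\end{definition}

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that the following holds for all data $d_l,d_\phi,c_l,c_\phi$.
\begin{enumerate}
\item[\rm(i)] For every $H\in\HH$ and $R>0$ we have $\log M_H(R)\le10E(R)+2\LL(R)+4$.
\item[\rm(ii)] For every $R>0$ there is a proper $H\in\HH$ with $\log M_H(R)\ge cE(R)-C\LL(R)$.
\item[\rm(iii)] Let $g$ be a positive function such that each proper $H\in\HH$ satisfies
$\log M_H(R)=\mathrm O(g(R))$ as $R\to\infty$, with a constant that may depend on $H$. Then
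$E(R)=\mathrm O(g(R))$.
\end{enumerate}
\end{theorem}

\begin{remark}
A member stands for a total length $\Lambda_i$, placed on $I_i$ and spread over an angle $\theta_i$.
Clearly $E(R)\le Rc_l(0)$. Schemes with arbitrarily many members exist, so $E(R)/\LL(R)\to\infty$.
Therefore
\[
 \sup_{H\in\HH}\log M_H(R)\asymp E(R)\qquad\text{for large }R,
\]
with absolute constants. In particular, $E$ is dominated by every valid bound for $\HH$, including that of
\cite{PRW}. Multiplying the data by factors bounded above and away from zero changes $E$ only up to $\asymp$.
\end{remark}

\noindent
Before proving the theorem we state what it gives for powers. The evaluation is carried out in
Section~\ref{secpowers}.

\begin{corollary}\label{powers}
Let $\delta_l,\delta_\phi,\gamma_l,\gamma_\phi\ge0$, and let $d_l(j)=j^{-\delta_l}$,
$d_\phi(j)=j^{-\delta_\phi}$, $c_l(N)=(N+1)^{-\gamma_l}$, $c_\phi(N)=(N+1)^{-\gamma_\phi}$. Put
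\begin{equation}\label{indices}
 \alpha:=\max\{\delta_l,1+\gamma_l\},\quad
 \mu:=\max\Bigl\{\alpha,\frac{\alpha+1+\gamma_\phi}2\Bigr\},\quad \nu:=\alpha+\delta_\phi .
\end{equation}
Then, for large $R$, the optimal bound is as follows.
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{l|l}
 \text{\rm Exponents} & \sup_{H\in\HH}\log M_H(R)\asymp\\ \hline\hline
 \mu=1,\ \nu\le2 & R\\ \hline
 \mu>1,\ \nu\le\mu & R^{1/\mu}\\ \hline
 \nu>\max\{\mu,2\} & R^{1/\nu}\\ \hline
 1<\mu<\nu=2,\ \alpha>1 & R^{1/2}\log R\\ \hline
 1<\mu<\nu=2,\ \alpha=1 & R^{1/2}(\log R)^{1/2}\\ \hline
 1<\mu<\nu<2 & R^{(1+\mu-\nu)/(2\mu-\nu)}\\ \hline
\end{array}
\]
If $\alpha>1$, a single proper $H\in\HH$ has this growth for all large $R$.
\end{corollary}

\begin{example}
Put $\gamma:=\frac12(\gamma_l+\gamma_\phi)$. When $\gamma>0$ and $0<\delta_l+\delta_\phi<1+\gamma$, the
bound in \cite[Corollary~2.5]{PRW} is $R^{1/(1+\gamma)}(\log R)^{\gamma/(1+\gamma)}$. Every entry of our
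table is $\lesssim R^{1/\mu}$, and $\mu\ge1+\gamma$, so the logarithm is never needed. The order can improve
as well. For $(\delta_l,\delta_\phi,\gamma_l,\gamma_\phi)=(1,\frac12,\frac14,\frac34)$ the earlier bound is
$R^{2/3}$, while the optimal one is $R^{3/5}$.
\end{example}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of {\rm(i)}]
Let $l_j\ge0$ and $\phi_j$ satisfy \eqref{point} and \eqref{tail}. For a block $I$ with $\omega(I)>0$ put
$\Lambda:=l[I]$ and $\theta:=\omega(I)/\Lambda$. By \eqref{omega} and the inequality
$|\sin(a+b)|\le|\sin a|+|\sin b|$ we have $\theta\le\min\{1,d_\phi[I]\}$. Bounding $\det\Omega(I)$ by the
product of the diagonal entries gives $\Lambda\theta^2\le\sum_{j\in I}l_j\sin^2\phi_j$. So disjoint blocks
give rise to a scheme, and
\begin{equation}\label{VE}
 \Vb(R)\le E(R).
\end{equation}
Now apply Theorem~\ref{formula}.
\end{proof}

\noindent
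For the converse we have to turn a scheme into a Hamiltonian. The difficulty is that $\Lambda_i$ and
$\theta_i$ may fluctuate wildly, so that a large angle, once reached, may have to be kept over blocks of
large length. Fix $R$ and write
\[
 \LL:=\LL(R),\qquad X_i:=R\Lambda_i\theta_i,\qquad S_i:=\Lambda_i\theta_i^2,\qquad
 T_i:=\sum_{k\ge i}\Lambda_k .
\]
Call a scheme \emph{saturated} if all $X_i\ge1$. In that case
\begin{equation}\label{ranges}
 \frac1R\le\Lambda_i\le T_i\le c_l(0),\qquad \frac1{R^2c_l(0)}\le S_i\le c_l(0).
\end{equation}
Deleting members from a scheme leaves a scheme, and each member contributes at most $\LL$ to the value.

\begin{lemma}\label{saturated}
Let $E_1(R)$ be the supremum of the values of all saturated schemes, including the empty one. Then
$E(R)\le3E_1(R)+1$.
\end{lemma}
\begin{proof}
The members with $X_i\ge1$ contribute at most $E_1(R)$. Delete them, and divide the others into consecutive
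groups with $1\le\sum X_i<2$, leaving a rest with $\sum X_i<1$. Replace each group by one member: the
smallest block containing its blocks, $\Lambda:=\sum\Lambda_i$, and $\theta:=\sum\Lambda_i\theta_i/\Lambda$.
Since $\theta\le\max\theta_i$ and $\Lambda\theta^2\le\sum S_i$, this is a saturated scheme. As
$X\le2\log(1+X)$ on $[1,2]$, the groups contribute at most $2E_1(R)$.
\end{proof}

\noindent
The next lemma chooses the angles. Where a prescribed jump $\tau_i$ cannot be made, a change of sign
produces an equally good pair of indices further apart.

\begin{lemma}\label{angles}
Let $m_1,\dots,m_p>0$ and $s_1\ge\dots\ge s_p>0$, and put $\rho_i:=\sqrt{s_i/m_i}$. For $1\le i<p$ let
$0<\tau_i\le\min\{1,\rho_i+\rho_{i+1}\}$. Then there are real numbers $\chi_i$ with
\[
 \chi_1=\chi_p=0,\qquad |\chi_i|\le\min\{1,\rho_i\},\qquad |\chi_{i+1}-\chi_i|\le\tau_i,
\]
and, for all but at most two $i<p$, indices $u_i\le i<v_i$ and numbers $t_i\in(0,1]$ with
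\begin{equation}\label{pair}
 \sqrt{m_{u_i}m_{v_i}}\,|\chi_{u_i}-\chi_{v_i}|\ge\frac{t_i}{12}\sqrt{m_im_{i+1}}\,\tau_i .
\end{equation}
Moreover, $\prod t_i\ge\sqrt{s_p/s_1}$, and the intervals $[u_i,v_i]$ can be divided into four families,
each consisting of disjoint intervals.
\end{lemma}
\begin{proof}
Let $D(k,i)$ be the sum of the $\tau_j$ with $\min\{k,i\}\le j<\max\{k,i\}$. Put $\rho_1^0=\rho_p^0:=0$,
$\rho_k^0:=\rho_k$ otherwise, and
\[
 r_i:=\min\Bigl\{1,\ \min_k\bigl(\rho_k^0+D(k,i)\bigr)\Bigr\}.
\]
Then $r_i\le\rho_i^0$ and $|r_{i+1}-r_i|\le\tau_i$. Call $i$ a \emph{cut} if $r_i+r_{i+1}<\tau_i$.
Separating $i$ from $i+1$ at each cut divides $\{1,\dots,p\}$ into \emph{clusters}.

We choose $\beta_i\in[r_i/2,r_i]$ recursively, starting with $\beta_1=0$. If $i$ is a cut, $\beta_{i+1}$ is
arbitrary. Suppose it is not, and write $\beta_i=tr_i$ with $t\in[\frac12,1]$. The point $tr_{i+1}$ of
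$[r_{i+1}/2,r_{i+1}]$ has distance at most $\tau_i$ from $\beta_i$. The largest distance from $\beta_i$ to a
point of this interval is at least
\[
 \max\Bigl\{\frac{r_{i+1}}4,\frac{r_i-r_{i+1}}2\Bigr\}\ge\frac{\max\{r_i,r_{i+1}\}}6\ge\frac{\tau_i}{12}.
\]
So we can achieve $\tau_i/12\le|\beta_{i+1}-\beta_i|\le\tau_i$. Put $\chi_i:=\pm\beta_i$, where the sign is
constant on clusters and changes at each cut. The stated bounds on $\chi_i$ hold. If $i$ is not a cut, then
\eqref{pair} holds with $u_i=i$, $v_i=i+1$, $t_i=1$.

Let $i$ be a cut, but neither the first nor the last one. Since $r_i<1$, there is $u$ with
$r_i=\rho_u^0+D(u,i)$. Then $r_k=\rho_u^0+D(u,k)$ for all $k$ between $u$ and $i$. Each step on the way from
$u$ to $i$ thus has $|r_{k+1}-r_k|=\tau_k$ and is not a cut. So $u$ lies in the cluster of $i$. It follows
that $1<u\le i$ and $r_u=\rho_u\le r_i\le\rho_i$. In the same way, the cluster of $i+1$ contains an index $v$
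with $r_v=\rho_v\le\rho_{i+1}$. As $\chi_u$ and $\chi_v$ have opposite signs,
\begin{align*}
 \sqrt{m_um_v}\,|\chi_u-\chi_v|&\ge\frac{\sqrt{s_us_v}}2\Bigl(\frac1{\rho_u}+\frac1{\rho_v}\Bigr)
 \ge\frac{\sqrt{s_is_v}}2\Bigl(\frac1{\rho_i}+\frac1{\rho_{i+1}}\Bigr)\\
 &=\frac12\sqrt{\frac{s_v}{s_{i+1}}}\,\sqrt{m_im_{i+1}}\,(\rho_i+\rho_{i+1}).
\end{align*}
This gives \eqref{pair} with $t_i:=\sqrt{s_v/s_{i+1}}$. For different cuts the intervals $[i+1,v]$ lie in
different clusters, and monotonicity of $(s_k)$ yields the bound for $\prod t_i$. The four families are the
even non-cuts, the odd non-cuts, and the cuts in even and in odd position.
\end{proof}

\begin{lemma}\label{construct}
There are absolute constants $c,C>0$ with the following property. For each $R>0$ and each integer
$N_*\ge0$ there are finitely supported sequences $l_j\ge0$ and $\phi_j$, vanishing for $j\le N_*$, which
satisfy \eqref{point} and \eqref{tail} with all right sides halved, and for which
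\[
 \Vb(R)\ge cE(R)-C(N_*+1)\LL .
\]
\end{lemma}
\begin{proof}
All $\mathrm O$-constants in this proof are absolute.

\step{Step 1: separating lengths from rotation.}
Take a saturated scheme of value at least $\frac12E_1(R)$, and delete the members whose blocks meet
$[1,N_*]$. There are at most $N_*$ of them. In each remaining block $I_i$ choose $j_i$ such that both
$I_i\cap[1,j_i]$ and $I_i\cap[j_i,\infty)$ carry at least half of $d_l[I_i]$. If
$d_\phi[I_i\cap[j_i,\infty)]\ge\theta_i/2$, the member is of type $0$, and we put $A_i:=I_i\cap[1,j_i]$.
Otherwise $d_\phi[I_i\cap[1,j_i)]\ge\theta_i/2$, the member is of type $1$, and we put
$A_i:=I_i\cap[j_i,\infty)$. Keep only the type $\kappa$ that contributes more to the value, and renumber. By
Lemma~\ref{saturated} we now have a saturated scheme with
\begin{equation}\label{value}
 \sum_{i=1}^n\log(1+X_i)\ge\frac{E(R)-1}{12}-N_*\LL ,
\end{equation}
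and blocks $A_i\subseteq I_i$ with
\[
 d_l[A_i]\ge\frac{\Lambda_i}2,\qquad
 \Gamma_i:=\sum_{\max A_i\le j<\min A_{i+1}}d_\phi(j)\ge\frac{\theta_{i+\kappa}}2 .
\]
If $n\le3$, the zero sequences will do. Let $n\ge4$ and $p:=n-1$.

\step{Step 2: making $S_i$ monotone.}
Let $\bar S_1\ge\dots\ge\bar S_n$ be the increments of the least concave majorant of
$i\mapsto S_1+\dots+S_i$ on $\{0,\dots,n\}$. The indices split into runs on which $\bar S_i$ is the mean of
the $S_i$. Hence $\bar S_i$ obeys the bounds for $S_i$ in \eqref{ranges}, and
\[
 \sum_{i=1}^n\frac{S_i}{\bar S_i}=n,\qquad \sum_{k\ge i}\bar S_k\le\sum_{k\ge i}S_k .
\]
For $i\le p$ put $m_i:=\Lambda_iT_{i+1}/(4T_i)$ and $s_i:=\bar S_{i+1}/4$. Then
$m_i\le\frac14\min\{\Lambda_i,T_{i+1}\}$ and $\frac1{2R}\le4m_i\le c_l(0)$. It follows that
\begin{equation}\label{shifted}
 \sum_{k=i}^pm_k\le\tfrac12c_l(\min I_{i+1}-1),\qquad \sum_{k=i}^ps_k\le\tfrac14c_\phi(\min I_{i+1}-1).
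\end{equation}
Let $\rho_i:=\sqrt{s_i/m_i}$, and for $i<p$ put
\[
 \tau_i:=\min\{\theta_{i+\kappa},\rho_{i+\kappa}\},\qquad Y_i:=4R\sqrt{m_im_{i+1}}\,\tau_i .
\]
We have $\rho_i^2\ge\theta_i^2\bar S_{i+1}/S_i$. Using $\log^+x\le x/e$, we get
\[
 \sum_{i<p}\log\frac{\theta_{i+\kappa}}{\tau_i}
 \le\frac12\sum_{i=1}^n\log^+\frac{S_i}{\bar S_i}+\frac12\log\frac{\bar S_1}{\bar S_n}\le\frac n{2e}+\LL .
\]
Replacing $\sqrt{m_im_{i+1}}$ by $m_{i+\kappa}$ changes $\sum\log Y_i$ by $\frac12|\log(m_p/m_1)|$, which is
$\mathrm O(\LL)$. Also $\sum_{i\le p}\log(\Lambda_i/4m_i)=\log(T_1/T_n)\le\LL$. Therefore
\[
 \sum_{i<p}\log Y_i\ge\sum_{i=1}^n\log X_i-\frac n{2e}-\mathrm O(\LL).
\]
Now $1+Y_i\ge2\sqrt{Y_i}$, $1+X_i\le2X_i$, and $\frac12\log2>\frac1{4e}$. Thus
\begin{equation}\label{YX}
 \sum_{i<p}\log(1+Y_i)\ge\frac12\sum_{i=1}^n\log(1+X_i)-\mathrm O(\LL).
\end{equation}

\step{Step 3: the sequences.}
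Let $\chi_i$ be given by Lemma~\ref{angles}. For $j\in A_i$, $i\le p$, set
\[
 l_j:=m_i\frac{d_l(j)}{d_l[A_i]},\qquad \phi_j:=\frac{\chi_i}4 .
\]
All other lengths are zero. Before $A_1$ and after $A_p$ the angles are zero. For
$\max A_i\le j<\min A_{i+1}$, $i<p$, we interpolate by
$\phi_{j+1}-\phi_j:=(\chi_{i+1}-\chi_i)d_\phi(j)/(4\Gamma_i)$. Then $l_j\le d_l(j)/2$ and
$|\phi_{j+1}-\phi_j|\le d_\phi(j)/2$. Given $N$, let $i\le p$ be the first index with $\max A_i>N$; if there
is none, both tails vanish. We have $N\le\min I_{i+1}-1$ and $m_k\chi_k^2\le s_k$. So \eqref{shifted} gives
\eqref{tail} with halved right sides.

Let $u=u_i$ and $v=v_i$. By \eqref{omega} and \eqref{pair}, the block $I$ from $\min A_u$ to $\max A_v$
satisfies
\[
 R\,\omega(I)\ge R\sqrt{m_um_v}\,\Bigl|\sin\frac{\chi_u-\chi_v}4\Bigr|
 \ge\frac R5\sqrt{m_um_v}\,|\chi_u-\chi_v|\ge\frac{t_iY_i}{240}.
\]
These blocks form four families of disjoint blocks. We have $\sum\log t_i\ge-\LL$, and each of the at most
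two omitted indices has $\log(1+Y_i)\le\LL$. Hence
\[
 4\Vb(R)\ge\frac1{240}\Bigl(\sum_{i<p}\log(1+Y_i)-3\LL\Bigr).
\]
Combine this with \eqref{YX} and \eqref{value}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(ii)} and {\rm(iii)}]
Suppose that $l_j\ge0$ and $\phi_j$ satisfy \eqref{point} and \eqref{tail} with halved right sides. By
perturbing each $l_j$ and each $\phi_j$ by a sufficiently small amount, depending on $j$, we obtain a proper
$H\in\HH$. Each $\omega(I)$ depends continuously on finitely many parameters. So (ii) follows from
Lemma~\ref{construct} with $N_*=0$ and Theorem~\ref{formula}.

For (iii), assume that $\limsup E/g=\infty$, and let $N_1:=0$. Given $N_k$, choose $R_k\ge k$ with
$E(R_k)\ge4^kg(R_k)$ and $C(N_k+1)\LL(R_k)\le\frac c2E(R_k)$. Let $l^{(k)},\phi^{(k)}$ be the sequences that
Lemma~\ref{construct} provides for $R_k$ and $N_k$. Choose $N_{k+1}$ so that they are supported in
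$(N_k,N_{k+1})$. Then $l:=\sum2^{-k}l^{(k)}$ and $\phi:=\sum\phi^{(k)}$ satisfy \eqref{point} and
\eqref{tail} with halved right sides. Blocks inside $(N_k,N_{k+1})$ show that
$\Vb(R_k)\ge2^{k-1}c\,g(R_k)$. These ranges are finite and disjoint, so a small perturbation gives a proper
$H\in\HH$ with $\log M_H(R_k)\ge2^{k-2}c\,g(R_k)$ for all $k$. This contradicts the hypothesis.
\end{proof}

\subsection{A form of the bound without blocks}

If $d_\phi/d_l$ is monotone, then $E(R)$ reduces to the maximum of a concave functional under linear
constraints. No counterpart of the remainder $L(t,R)$ of \cite[Theorem~2.2]{PRW} appears, apart from the
negligible term $\LL(R)$.

\begin{proposition}\label{local}
Let
\[
 E_0(R):=\sup\sum_{j=1}^\infty\log(1+u_j),\qquad
 u_j:=\min\Bigl\{R\sqrt{\lambda_j\sigma_j},\sqrt{R\lambda_jd_\phi(j)}\Bigr\},
\]
where the supremum is taken over all sequences with $0\le\sigma_j\le\lambda_j\le d_l(j)$,
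$\sum_{j>N}\lambda_j\le c_l(N)$ and $\sum_{j>N}\sigma_j\le c_\phi(N)$ for $N\ge0$. Then $E_0\le4E+1$. If
$d_\phi/d_l$ is monotone, then $E\lesssim E_0+\LL$ with an absolute constant.
\end{proposition}
\begin{proof}
Disjoint blocks $I$ with $u[I]\ge1$ give a scheme by $\Lambda:=\lambda[I]$ and
$\theta:=\min\{\sqrt{\sigma[I]/\lambda[I]},d_\phi[I]\}$. The Cauchy--Schwarz inequality shows that
$R\Lambda\theta\ge\min\{u[I],u[I]^2\}=u[I]$. Using singletons, the terms with $u_j\ge1$ contribute at most
$E$. Grouping the others into sums lying in $[1,2)$, they contribute at most $1+2E/\log2$.

Conversely, take a saturated scheme. Put $U_i:=\sum_{k\ge i}S_k$ and $t_i:=T_{i+1}U_{i+1}/(T_iU_i)$ for
$i<n$. On $I_i$ choose numbers $w_j$ with
\[
 0\le w_j\le\tilde w_j:=\min\Bigl\{\frac{d_l(j)}{\Lambda_i},\frac{d_\phi(j)}{\theta_i}\Bigr\},\qquad
 w[I_i]=\min\{1,\tilde w[I_i]\}.
\]
Put $\lambda_j:=\frac12t_i\Lambda_iw_j$ and $\sigma_j:=\lambda_j\theta_i^2$ for $j\in I_i$, $i<n$, and zero
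elsewhere. Since $t_i\Lambda_i\le T_{i+1}$ and $t_iS_i\le U_{i+1}$, these sequences are admissible. We have
$u_j\ge\frac12t_iw_j\sqrt{X_i}$, and so
\[
 \sum_{j\in I_i}\log(1+u_j)\ge\tfrac14\log(1+X_i)+\tfrac12\log t_i+\tfrac12\log w[I_i].
\]
By \eqref{ranges}, $\sum\log t_i\ge-3\LL$. Let $q_i^-$ and $q_i^+$ be the minimum and maximum of
$d_\phi/d_l$ on $I_i$. Always $w[I_i]=1$ unless $q_i^-<\theta_i/\Lambda_i<q_i^+$, and in that case
$w[I_i]\ge q_i^-/q_i^+$. The intervals $(q_i^-,q_i^+)$ are disjoint by monotonicity, and
$\theta_i/\Lambda_i$ lies in $[R^{-1}c_l(0)^{-2},R]$. Discard the at most two members for which
$(q_i^-,q_i^+)$ contains an endpoint of this interval. For the others, $\sum\log w[I_i]\ge-2\LL$. Now apply
Lemma~\ref{saturated}.
\end{proof}

\section{Regularly varying majorants}

In this section $d_l,d_\phi,c_l,c_\phi$ are regularly varying with nonpositive indices
$-\delta_l,-\delta_\phi,-\gamma_l,-\gamma_\phi$, and $\alpha,\mu,\nu$ are as in \eqref{indices}. Implicit
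constants may depend on the data. We set
\[
 \lambda(j):=\min\Bigl\{d_l(j),\frac{c_l(j)}j\Bigr\},\qquad
 \vartheta(j):=\min\biggl\{1,\sqrt{\frac{c_\phi(j)}{j\lambda(j)}}\biggr\}.
\]
The functions $\lambda$, $\lambda\vartheta$, $\lambda d_\phi$ have indices $-\alpha$, $-\mu$, $-\nu$.
Further, let
\begin{align*}
 u(j,R)&:=\min\Bigl\{R(\lambda\vartheta)(j),\sqrt{R(\lambda d_\phi)(j)}\Bigr\},\\
 \GG(R)&:=\sum_{j=1}^\infty\log\bigl(1+u(j,R)\bigr).
\end{align*}

\begin{theorem}\label{rv}
Assume that $\mu>1$ or $\nu>2$. Then the following holds for large $R$.
\begin{enumerate}
\item[\rm(i)] $E(R)\lesssim\GG(R)$.
\item[\rm(ii)] If $\alpha>1$, there is a proper $H\in\HH$, independent of $R$, with
$\log M_H(R)\asymp E(R)\asymp\GG(R)$.
\item[\rm(iii)] If $\alpha=1$, then $E(R)\asymp\GG(R)$ unless $\mu\le\nu=2$.
\end{enumerate}
\end{theorem}

\noindent
The two boundary cases left out are $\mu=1$, $\nu<2$, and $\alpha=1$, $\mu\le\nu=2$. Theorem~\ref{main}
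covers them, and for powers they are evaluated in Corollary~\ref{powers}. Its fifth row shows that the
exception in (iii) cannot be dropped.

\subsection{Proof of Theorem~\ref{rv}}

Here $N$ runs through the powers of $2$, and $\GG_N(R):=N\log(1+u(N,R))$. By regular variation,
$\GG\asymp\sum_N\GG_N$. For some $\eta>0$ and large $R$ we have $u(j,R)\ge1$ whenever $j\le R^\eta$. Hence
$\GG(R)\gtrsim R^\eta$, and terms of size $\mathrm O(\log^2R)$ can be neglected.

\begin{proof}[Proof of {\rm(i)}]
Take a scheme. The sum of $\Lambda_i\theta_i$ over the members with $I_i\subseteq[T,\infty)$ is bounded by
each of
\[
 \sum_{j\ge T}d_l(j),\qquad c_l(T-1),\qquad \sqrt{c_l(0)c_\phi(T-1)},\qquad c_l(0)\sum_{j\ge T}d_\phi(j).
\]
By hypothesis one of these decays like a negative power of $T$. So there is a power of two $T$, with
$\log T=\mathrm O(\log R)$, for which these members contribute at most $1$. The blocks that contain a power
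of two not exceeding $T$ contribute $\mathrm O(\log^2R)$. Every other block lies in some $(N,2N)$. For fixed
$N$ there are at most $N$ such members, and they satisfy
\[
 \sum\Lambda_i\lesssim N\lambda(N),\qquad \sum S_i\lesssim N(\lambda\vartheta^2)(N),\qquad
 \sum\theta_i\lesssim Nd_\phi(N).
\]
By the Cauchy--Schwarz inequality, $\sum X_i\lesssim NR(\lambda\vartheta)(N)$ and
$\sum\sqrt{X_i}\lesssim N\sqrt{R(\lambda d_\phi)(N)}$. Jensen's inequality now gives
$\sum\log(1+X_i)\lesssim\GG_N(R)$.
\end{proof}

\noindent
For the lower bounds we let the angles zigzag. For $N\ge2$ put $e_N:=\min\{d_\phi(N),\vartheta(N)\}$, and
let $p_N$ be the largest power of two not exceeding $\min\{N/2,\vartheta(N)/e_N\}$. Define
\[
 l_j^N:=\varepsilon\lambda(N),\qquad \phi_j^N:=\varepsilon e_N\dist(j,2p_N\mathbb Z)\qquad(N\le j<2N),
\]
and let both sequences vanish elsewhere. Since $|\phi_j^N|\le\varepsilon\vartheta(N)$, they satisfy
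\eqref{point} and \eqref{tail} for all $N$, provided $\varepsilon\in(0,1)$ is fixed sufficiently small.

\begin{lemma}\label{zigzag}
Let $R>0$, $N\ge2$ and $Nu(N,R)\ge1$. Then $[N,2N)$ contains disjoint blocks for which $l^N,\phi^N$ give
$\sum\log(1+R\,\omega(I))\gtrsim\GG_N(R)$.
\end{lemma}
\begin{proof}
Write $u:=u(N,R)$ and $\zeta:=R\lambda(N)e_N$. Let $q\le p_N$ be a power of two. The blocks
$\{iq,\dots,(i+1)q\}$ with $i$ even and $N\le iq<2N$ are disjoint, and $\phi^N$ is linear on each. By
\eqref{omega} they contribute $\gtrsim\frac Nq\log(1+\zeta q^2)$. If $\zeta\ge1$, then $u\le\zeta$, and we
take $q=1$. If $\zeta<1$, then $u\le\sqrt\zeta$, and we take the largest $q$ with $\zeta q^2\le1$. The
contribution is then
\[
 \gtrsim N\zeta q\gtrsim N\min\bigl\{N\zeta,\ R(\lambda\vartheta)(N),\ \sqrt\zeta\bigr\}\ge Nu,
\]
because $N\zeta\ge Nu^2\ge u$.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
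Use $l^N,\phi^N$ on all ranges $[N,2N)$, $N\ge2$, together with small $l_1,\phi_1>0$. Since $\alpha>1$,
Karamata's theorem gives
\[
 \sum_{j>k}\lambda(j)\lesssim c_l(k),\qquad \sum_{j>k}(\lambda\vartheta^2)(j)\lesssim c_\phi(k).
\]
For small $\varepsilon$ we thus obtain a proper $H\in\HH$. The terms $\GG_N$ not covered by
Lemma~\ref{zigzag} sum to at most $\GG_1(R)+\sum_N\min\{1,RN\lambda(N)\}=\mathrm O(\log R)$. So
$\log M_H\ge\Vb_H\gtrsim\GG$. The reverse estimates follow from (i) and Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
By Lemma~\ref{zigzag} and \eqref{VE} it is enough to show that $\GG\lesssim\max_N\GG_N$. Let $N_0$ be the
first $N$ with $u(N,R)\le1$. Then $u(N_0,R)\asymp1$, and Potter's bounds give
$\sum_{N\le N_0}\GG_N\lesssim N_0\asymp\GG_{N_0}$. They also give $u(N,R)\lesssim1$ for $N\ge N_0$.

Suppose that $\max\{\mu,\nu\}>2$. The function $\zeta(N):=R\lambda(N)e_N$ has index $-\max\{\mu,\nu\}$, and
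$\zeta(N_0)\asymp1$. Hence $\sum_{N\ge N_0}\GG_N\lesssim\sum_{N\ge N_0}N\sqrt{\zeta(N)}\lesssim N_0$.

Otherwise $\nu<2$ and $\mu>1$. For $N\ge N_0$, the term $\GG_N$ is comparable to the minimum of
$RN(\lambda\vartheta)(N)$ and $N\sqrt{R(\lambda d_\phi)(N)}$. In the variable $N$, the first of these has
negative index and the second has positive index. Split the sum at the first $N\ge N_0$ where the first is
not larger than the second. Each part is then dominated by its term next to the splitting point.
\end{proof}

\subsection{Proof of Corollary~\ref{powers}}\label{secpowers}

Here
\[
 \GG(R)\asymp\sum_j\log\bigl(1+\min\{Rj^{-\mu},R^{1/2}j^{-\nu/2}\}\bigr).
\]
The minimum is at least $1$ exactly for $j\le R^{1/\max\{\mu,\nu\}}$. In the second and third row, bounding
it by its first and second entry, respectively, gives the stated size of $\GG$. In the fourth and sixth row
the second entry is the smaller one exactly for $j\le R^{1/(2\mu-\nu)}$, and summation again gives the stated
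size. Theorem~\ref{rv} settles these four rows, except when $\alpha=1$ and $\mu=\nu=2$. There the lower bound
follows from Lemma~\ref{zigzag} with $N\asymp R^{1/2}$.

In the first row $c_l=c_\phi=1$, and both $\sum d_l(j)$ and $\sum d_\phi(j)$ diverge. So there is a scheme
with $\lfloor R\rfloor$ members having $\Lambda_i=1/R$ and $\theta_i=1$. Hence $E(R)\asymp R$.

In the fifth row $\delta_\phi=1$. With $T$ as in the proof of Theorem~\ref{rv}\,(i), the members with
$I_i\subseteq[1,T]$ contribute at most
\[
 \sum\sqrt{X_i}\le\Bigl(Rc_l(0)\sum_{j\le T}\frac1j\Bigr)^{1/2}\lesssim(R\log R)^{1/2},
\]
and the others contribute $\mathrm O(\log R)$. For the lower bound let $K:=\lfloor c\log R\rfloor$ with
small $c>0$. Since $\mu<2$, there are $K$ powers of two with $R^{1/2}\le N\le(R/K)^{1/(2\mu-2)}$. Summing
over these $N$, the sequences $\frac1K\sum l^N$ and $\sum\phi^N$ satisfy \eqref{point} and \eqref{tail}.
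Lemma~\ref{zigzag}, applied with $R/K$ in place of $R$, shows that each range contributes
$\gtrsim(R/K)^{1/2}$. By \eqref{VE}, $E(R)\gtrsim(RK)^{1/2}$.\qed

\section{Further consequences}

\subsection{Prescribed growth above order one half}

Let $d_l,d_\phi$ be regularly varying with indices $-\delta_l,-\delta_\phi$, where
$1<\delta_l+\delta_\phi<2$. Assume that $d_l$ is summable and that $d_\phi$ is asymptotically equal to a
nonincreasing function. Then $\delta_l\ge1>\delta_\phi$. With $a^-$ denoting an asymptotic inverse, put
\[
 \mathsf k(R):=\Bigl[\frac1{d_ld_\phi}\Bigr]^-(R),\qquad
 \mathsf m(R):=R\int_{[d_\phi/d_l]^-(R)}^\infty d_l(t)\dd t .
\]
By \cite[Theorem~1.2\,(i)]{R1}, every Hamburger Hamiltonian with
\begin{equation}\label{twosided}
 l_j\asymp d_l(j),\qquad |\sin(\phi_{j+1}-\phi_j)|\asymp d_\phi(j)\qquad\text{for large }j
\end{equation}
satisfies $\mathsf k\lesssim\log M_H\lesssim\mathsf m$ for large $R$. In \cite[Remark~1.3]{R1} it is
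conjectured that every regularly varying function between $\mathsf k$ and $\mathsf m$ occurs. The idea of
letting the angles follow a smooth target function, which we use below, is proposed there.

\begin{theorem}\label{prescribed}
Let $f$ be regularly varying. A Hamburger Hamiltonian with \eqref{twosided} and $\log M_H(R)\asymp f(R)$ for
large $R$ exists if and only if, for large $R$,
\begin{enumerate}
\item[\rm(a)] $\mathsf k(R)\lesssim f(R)\lesssim\mathsf m(R)$, and
\item[\rm(b)] $f(R)/R$ is $\asymp$ to a nonincreasing function.
\end{enumerate}
\end{theorem}

\noindent
Condition (b) is automatic if the index of $f$ is less than $1$. In particular it follows from (a) when
$\delta_l>1$. In general it does not. For $d_l(t)=t^{-1}\log^{-2}(t+1)$ and $d_\phi(t)=t^{-1/2}$ we have
$\mathsf m(R)\asymp R/\log R$, and $f(R)=R(\log R)^{-2+\sin\log\log R}$ satisfies (a) but not (b).

\begin{proof}
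Necessity of (a) was just recalled. Necessity of (b) follows from Theorem~\ref{formula}, because $V_H(R)/R$
is nonincreasing. Assume now (a) and (b). We may suppose that $d_\phi\le\frac12$.

\step{Step 1: construction.}
Put $l_j:=d_l(j)$ and $Q:=d_\phi/d_l$. By (b) there is a continuous, strictly decreasing function $g$ on
$[1,\infty)$ with $g(R)\asymp f(R)/R$ for large $R$. By (a), $g$ tends to $0$ and
$g(Q(j))\lesssim L-x_j$ for large $j$. After multiplying $g$ by a small constant, we have $g(1)\le L$ and
$g(Q(j))\le L-x_j$ for large $j$. Let $r(x):=g^{-1}(L-x)$ for $x\ge L-g(1)$, and $r(x):=1$ otherwise. Then
$r$ is nondecreasing and $r(x_j)\le Q(j)$ for large $j$. Fix $\varepsilon\in(0,1]$ with
$\varepsilon l_jr(x_j)\le d_\phi(j)$ for all $j$, and define
\[
 \varphi(x):=\varepsilon\int_0^xr(t)\dd t,\qquad \phi_j:=\varphi(x_{j-1})+(-1)^jd_\phi(j).
\]
Since $0\le\varphi(x_j)-\varphi(x_{j-1})\le d_\phi(j)$, we have
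\[
 d_\phi(j+1)\le|\phi_{j+1}-\phi_j|\le2d_\phi(j)+d_\phi(j+1)\le\tfrac32 .
\]
So the resulting Hamiltonian $H$ is proper and satisfies \eqref{twosided}. Moreover,
$|\phi_j-\varphi|\le2d_\phi(j)$ on $(x_{j-1},x_j)$. Let $\tilde\omega$ belong to the Hamiltonian
$\xi_\varphi\xi_\varphi^T$, and let $\tilde V(R)$ be the supremum of $\sum\log(1+R\,\tilde\omega(I))$ over
families of disjoint blocks. Writing $|I|$ for the length of an interval,
\begin{equation}\label{double}
 \tilde\omega(I)^2=\frac12\iint_{I\times I}\sin^2\bigl(\varphi(x)-\varphi(y)\bigr)\dd x\dd y
 =\frac14\Bigl(|I|^2-\Bigl|\int_Ie^{2i\varphi}\Bigr|^2\Bigr).
\end{equation}

\step{Step 2: $\tilde V\asymp f$.}
On $[L-g(R),L)$ the derivative $\varphi'$ is monotone and at least $\varepsilon R$. Integration by parts
gives $|\int_Ie^{2i\varphi}|\le2/(\varepsilon R)$ for every subinterval $I$. Each $(x_{j-1},x_j)$ that meets
this range has $l_j\le1/(2\varepsilon R)$. So the range contains $\gtrsim Rg(R)$ disjoint blocks with
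$3\le\varepsilon R|I|\le4$. By \eqref{double} each has $R\,\tilde\omega(I)\ge1$. Hence $\tilde V\gtrsim f$.

For the converse let $2^K\le R<2^{K+1}$, and mark the points $L-g(2^k)$, $0\le k\le K$. Take disjoint
blocks. Those containing a marked point contribute $\mathrm O(\log^2R)$. Those to the right of the last point
contribute at most $Rg(2^K)\asymp f(R)$, since $\tilde\omega(I)\le|I|$. For the others we use
\[
 \log\bigl(1+R\,\tilde\omega(I)\bigr)\le\sqrt{R\,\tilde\omega(I)}\le|I|\sqrt{R\sup\nolimits_Ir}.
\]
They contribute $\lesssim\sqrt R\,\bigl(1+\sum_{k\le K}2^{k/2}g(2^k)\bigr)$. This is $\lesssim f(R)$,
because the index of $f$ is at least $1/(\delta_l+\delta_\phi)>\frac12$.

\step{Step 3: comparison with $H$.}
The first equality in \eqref{double} also holds for $H$, with its step function of angles. The triangle
inequality in $L^2(I\times I)$ therefore gives
\[
 |\omega(I)-\tilde\omega(I)|\le\eta(I):=2\Bigl(l[I]\sum_{j\in I}l_jd_\phi(j)^2\Bigr)^{1/2}.
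\]
For disjoint blocks, the numbers $\Lambda:=l[I]$ and $\theta:=\eta(I)/\Lambda$ form a scheme for the four
majorants
\[
 d_l,\qquad 1,\qquad L,\qquad N\mapsto4\sum_{j>N}(d_ld_\phi^2)(j).
\]
For these, Karamata's theorem gives $\lambda\asymp d_l$, $\vartheta\asymp d_\phi$ and
$\mu=\delta_l+\delta_\phi>1$. By Theorem~\ref{rv}\,(i) and \eqref{logsum},
\[
 |\Vb_H(R)-\tilde V(R)|\lesssim\sum_j\log\bigl(1+R(d_ld_\phi)(j)\bigr)\asymp\mathsf k(R).
\]
The blocks $\{2j-1,2j\}$ show that $\Vb_H\gtrsim\mathsf k$. Hence
$\Vb_H\asymp\tilde V+\mathsf k\asymp f$, and Theorem~\ref{formula} completes the proof.
\end{proof}

\subsection{The growth in terms of Jacobi parameters}

Choose the angles of a proper Hamburger Hamiltonian with increments in $(0,\pi)$. By \cite{Kac}, the
off-diagonal and diagonal entries of the Jacobi matrix, numbered from $1$, satisfy
\begin{align*}
 1/b_n&=\sqrt{l_nl_{n+1}}\,\sin(\phi_{n+1}-\phi_n) && (n\ge1),\\
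 a_n&=-l_n^{-1}\bigl[\cot(\phi_{n+1}-\phi_n)+\cot(\phi_n-\phi_{n-1})\bigr] && (n\ge2).
\end{align*}

\begin{corollary}
Let $D_{jk}$ be the determinant of the section of the Jacobi matrix with indices $j+1,\dots,k-1$, where
$D_{j,j+1}:=1$. For every indeterminate moment sequence and all large $R$, with absolute constants,
\[
 \log\max_{|z|=R}\|W(z)\|\asymp\sup\sum_I\log\biggl(1+R^2\sum_{j,k\in I,\ j<k}
 \frac{D_{jk}^2}{b_j^2\cdots b_{k-1}^2}\biggr).
\]
The supremum is taken over all finite families of disjoint blocks $I$.
\end{corollary}
\begin{proof}
Put $K_{jk}:=\sqrt{l_jl_k}\sin(\phi_k-\phi_j)$. Then $K_{jj}=0$ and $K_{j,j+1}=1/b_j$, and the addition
formula gives $b_kK_{j,k+1}+a_kK_{jk}+b_{k-1}K_{j,k-1}=0$ for $k>j$. Hence
$|K_{jk}|=|D_{jk}|/(b_j\cdots b_{k-1})$, and by \eqref{omega} the inner sum equals $\omega(I)^2$. Apply
Theorem~\ref{formula}. Passing from $R\omega$ to $R^2\omega^2$ changes the supremum only by absolute
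factors, up to an additive constant. In one direction this is $\log(1+x^2)\le2\log(1+x)$. In the other,
group the blocks with $R\omega<1$ as in Lemma~\ref{saturated} and use superadditivity of $\omega$.
\end{proof}

\noindent
Using blocks of two elements in Theorem~\ref{formula} gives
$\log\|W(iR)\|\ge\frac12\sum_n\log(1+R/b_n)$ for all $R>0$. This recovers the result of \cite{R2} that the
order of $W$ is at least the convergence exponent of $(b_n)$.

\appendix
\section{Facts on regular variation}

A measurable function $a\colon[1,\infty)\to(0,\infty)$ is \emph{regularly varying with index} $\varrho$ if
$a(st)/a(t)\to s^\varrho$ as $t\to\infty$, for each $s>0$. We always assume that $a$ and $1/a$ are bounded on
bounded sets. Products, powers and minima of such functions are again regularly varying. The following facts
can be found in \cite[Section~1.5]{BGT}.
\begin{enumerate}
\item[(i)] (Potter's bounds.) For each $\eta>0$ we have
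$s^{\varrho-\eta}\lesssim a(st)/a(t)\lesssim s^{\varrho+\eta}$ for $s,t\ge1$. Hence a sum of values $a(2^k)$
over consecutive $k$ is comparable to its last term if $\varrho>0$, and to its first term if $\varrho<0$.
Also, $a$ is $\asymp$ to a monotone function if $\varrho\ne0$.
\item[(ii)] (Karamata's theorem.) If $a$ is integrable, then $\int_t^\infty a$ is regularly varying, and
$ta(t)/\int_t^\infty a\to-\varrho-1$.
\item[(iii)] If $\varrho>0$, there is a regularly varying function $a^-$ of index $1/\varrho$ with
$a(a^-(t))\sim a^-(a(t))\sim t$.
\end{enumerate}
If $\varrho<-1$, then splitting the sum at $j=[1/a]^-(R)$ and using (i) gives
\begin{equation}\label{logsum}
 \sum_{j=1}^\infty\log\bigl(1+Ra(j)\bigr)\asymp[1/a]^-(R)\qquad\text{for large }R.
\end{equation}

\end{document}
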